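# Formal topologies have no predicative products

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is a long-standing open problem whether the product of two arbitrary formal topologies can be constructed predicatively. We prove that it cannot. We build models of constructive set theory, of Martin-Löf type theory and of univalent type theory in which a subspace of Cantor space has no product with Baire space. In the same models some equalizers do not exist, and the nuclei on Cantor space do not form a frame. By contrast, the product always exists when one factor is locally compact. The models come from a realizability universe whose small types are the $\Delta^1_2$ partial equivalence relations.

## 1. Introduction

Formal topology [21] is locale theory done predicatively. A space is a set $S$ of basic opens with an operation that sends each subset $U\subseteq S$ to the subset $\{a : a\lhd U\}$ of basic opens it covers. The usual construction of the product of two such spaces is impredicative, because the rules generating its cover quantify over all subsets of the two bases. Tosun [23] calls the predicative construction of this product "one of the most salient open problems in formal topology" and reports that it remains open. He also notes that it is unclear whether the nuclei on a frame form a frame predicatively.

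**Previous results.** Coquand, Sambin, Smith and Valentini [8] developed *inductively generated* formal topologies, which do have products. They also showed that not every formal topology is inductively generated. The counterpart in the set theory CZF is Aczel's class of *set-presented* formal topologies [3]. Locally compact formal topologies were characterised by Negri [17], and Kawai [14] gave them finitary presentations.

Further negative results, such as Curi's [9], show that particular spaces have no presentation. They do not decide the product problem. Indeed, they persist when full separation is added to CZF, and full separation yields all binary products.

**New results.** We consider the following theories.

- **(a)** CZF with the regular extension axiom REA, relativised dependent choice RDC, and the axiom that every set belongs to an inaccessible set.
- **(b)** Martin-Löf type theory, intensional or extensional, with W-types and universes $U_0,U_1,\dots$, where $U_0$ is also closed under the next-universe operator of [18].
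- **(c)** Type theory with a hierarchy of univalent universes and the higher inductive types of [6], which include propositional truncations and pushouts.

A *weak* limit is one for which mediating maps exist but need not be unique.

**Theorem A.** *Each of these theories has a model containing a subspace $X$ of formal Cantor space such that the following hold.*

1. *$X$ and Baire space have no product, not even a weak one, in the category of formal topologies.*
2. *The category of formal topologies with a positivity predicate also lacks weak binary products.*
3. *Some parallel pair of morphisms with domain $X$ has no weak equalizer.*
4. *Some countable family of nuclei on the frame of Cantor space has no join.*

In (a) and (b), Baire space means the usual inductively generated formal Baire space. In (c), generating that cover may need a further higher inductive type. There, statement 1 holds for the double-negation-stable Baire cover, which exists in the model, and for the generated cover whenever it exists. In (a), the cover of $X$ is defined by a formula without parameters.

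The complementary positive result is elementary.

**Theorem B.** *Predicatively, a locally compact formal topology has a product with every formal topology.*

By Theorem A, "locally compact" cannot be weakened here to "inductively generated", or even to "completion of a separable metric space".

**The idea.** A cover on a subspace of Cantor space only has to say which small closed sets meet the subspace. We let "small" mean $\Delta^1_2$. We then build a countable subspace in stages, settling the question for each closed set when that set receives an index. A product with Baire space would answer a further question: for which $k$ does the subspace contain a sequence of natural numbers beginning with $k$? We arrange that the answer is the set of all indices, which is not small.

Sections 2 and 4 are constructive and valid in all three foundations. Section 3 is classical, and the models of Section 5 are built in ZFC.

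## 2. A criterion for products

### Definitions

In CZF, a *subset* is a set. In type theory, a *set* is a type in $U_0$, and a subset of $S$ is a map $S\to U_0$. In (c) this map takes values in h-propositions, and existential quantifiers are truncated.

For subsets of a preordered set, let ${\downarrow}U$ be the downward closure of $U$, and let $U{\downarrow}V={\downarrow}U\cap{\downarrow}V$.

A *formal topology* $X=(S,\le,\lhd)$ is a preordered set with a relation $a\lhd U$ between elements and subsets. We require that $\mathcal AU=\{a:a\lhd U\}$ is a subset for every subset $U$, and that

$$
\frac{a\in{\downarrow}U}{a\lhd U}\qquad
\frac{a\lhd U\quad U\lhd V}{a\lhd V}\qquad
\frac{a\lhd U\quad a\lhd V}{a\lhd U{\downarrow}V}.
$$

Here $U\lhd V$ means $U\subseteq\mathcal AV$. The third rule is called *convergence*.

A subset $U$ is *saturated* if $\mathcal AU=U$. The saturated subsets form a large frame $\mathrm{Sat}(X)$ with set-indexed joins, whose order relation is small. A morphism $f:X\to Y=(T,\le,\lhd)$ is a frame homomorphism $f^*:\mathrm{Sat}(Y)\to\mathrm{Sat}(X)$. Equivalently, it is a family of subsets $f^*b\subseteq S$ for $b\in T$, taken up to saturation, such that

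$$
b\lhd V\Rightarrow f^*b\lhd f^*V,\qquad S\lhd f^*T,\qquad f^*b{\downarrow}f^*c\lhd f^*(b{\downarrow}c),
$$

where $f^*V=\bigcup_{b\in V}f^*b$.

### The criterion

Let $I$ be a lower subset of a preordered set $Q$. For $U\subseteq Q$ put

$$U^I=\{w: w{\downarrow}U\subseteq I\},\qquad w\lhd_I U\iff w\in (U^I)^I .$$

The subset $U^I$ is the Heyting implication ${\downarrow}U\to I$ in the frame of lower subsets. On any Heyting algebra, $(-\to I)\to I$ is a nucleus. Hence $Z_I=(Q,\le,\lhd_I)$ is a formal topology, and its least saturated subset is $I$.

Fix formal topologies $X,Y$ with bases $S,T$, and order $S\times T$ componentwise. Call $I\subseteq S\times T$ *bisaturated* if all its sections $\{a:(a,b)\in I\}$ and $\{b:(a,b)\in I\}$ are saturated. Such an $I$ is a lower subset. Impredicatively, the bisaturated subsets form the frame of the product [13, II.2].

**Lemma 2.1.** *If $I$ is bisaturated, then so is $U^I$ for every $U$. Likewise, if $J\subseteq S$ is saturated, then so is $U^J$ for every $U\subseteq S$.*

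*Proof.* Suppose $a\lhd A$ and $A\times\{b\}\subseteq U^I$. Let $(a',b')\in(a,b){\downarrow}U$. Then $a'\lhd a'{\downarrow}A$, and
$$(a'{\downarrow}A)\times\{b'\}\subseteq (A\times\{b\}){\downarrow}U\subseteq I .$$
So $(a',b')\in I$, which shows $(a,b)\in U^I$. The other variable is symmetric. For the last assertion, omit the second coordinate. ∎

The next proposition rules out a product that satisfies the universal property but has an unexpected cover.

**Proposition 2.2.** *The following are equivalent.*

1. *$X$ and $Y$ have a product.*
2. *$X$ and $Y$ have a weak product.*
3. *Every subset $W\subseteq S\times T$ is contained in a least bisaturated subset.*

*Proof.* Clearly 1 implies 2.

*2 implies 3.* Let $P$ be a weak product with projections $p,q$. In $\mathrm{Sat}(P)$ put $[a,b]=p^*a\wedge q^*b$ and $[W]=\bigvee_{(a,b)\in W}[a,b]$. Then
$$\overline W=\{(a,b):[a,b]\le[W]\}$$
is a subset containing $W$. It is bisaturated by the frame distributive law.

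Let $I\supseteq W$ be bisaturated. By Lemma 2.1, every saturated subset of $Z_I$ is bisaturated. Therefore
$$f^*a=\{a\}\times T,\qquad g^*b=S\times\{b\}$$
preserve covers. The other two conditions on morphisms are immediate, so we have $f:Z_I\to X$ and $g:Z_I\to Y$.

Take $h:Z_I\to P$ with $ph=f$ and $qh=g$. Then $h^*[a,b]=f^*a\wedge g^*b$ is the saturation of $\{(a,b)\}$. If $(a,b)\in\overline W$, applying $h^*$ gives $(a,b)\lhd_I W$. Since $W\subseteq I$ and $I$ is saturated in $Z_I$, we get $(a,b)\in I$. Thus $\overline W$ is least.

*3 implies 1.* Let $\overline U$ be the least bisaturated subset containing $U$, and define $w\lhd U$ by $w\in\overline U$. Only convergence needs proof. Put $I=\overline{U{\downarrow}V}$. Then $U\subseteq V^I$, so $\overline U\subseteq V^I$ by Lemma 2.1. Equivalently, $V\subseteq\overline U^{\,I}$. Hence $\overline V\subseteq\overline U^{\,I}$, and so $\overline U\cap\overline V\subseteq I$.

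The projections are given by $p^*a=\{a\}\times T$ and $q^*b=S\times\{b\}$. Given $f:Z\to X$ and $g:Z\to Y$, the only possible mediating map is $h^*(a,b)=f^*a\wedge g^*b$. It preserves finite meets because $f^*$ and $g^*$ do. It preserves covers because $\{w:h^*w\lhd h^*U\}$ is bisaturated and contains $U$. ∎

### Proof of Theorem B

Following [17, 14], $Y$ is *locally compact* if $T$ carries a small relation $\ll$ with two properties:

- $b\lhd\{c:c\ll b\}$;
- if $c\ll b\lhd V$, then $c\lhd V_0$ for some finitely enumerable $V_0\subseteq V$.

Given $W\subseteq S\times T$, define

$$
W_c=\{a: c\lhd\{b:\exists a'\ge a\ (a',b)\in W\}\},\qquad
I=\{(a,b):\forall c\ll b\ \ a\lhd W_c\}.
$$

Each $W_c$ is a lower subset of $S$. Since $c\ll b$ implies $c\lhd\{b\}$, we have $W\subseteq I$. Any bisaturated subset containing $W$ contains every $W_c\times\{c\}$, and hence contains $I$.

It remains to show that $I$ is bisaturated. Its sections in $S$ are intersections of saturated subsets. For the other variable, suppose $b\lhd V$, $\{a\}\times V\subseteq I$ and $c\ll b$. Then $c\lhd\{c_1,\dots,c_n\}$, where each $c_i\ll v_i$ for some $v_i\in V$. We have $a\lhd W_{c_i}$ for each $i$. Convergence gives $a\lhd\bigcap_iW_{c_i}$, and transitivity gives $\bigcap_iW_{c_i}\subseteq W_c$. So $(a,b)\in I$, and Proposition 2.2 applies. ∎

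### Positivity predicates

A *positivity predicate* is a subset $\mathrm{Pos}\subseteq S$ such that $a\lhd\{a\}\cap\mathrm{Pos}$ for all $a$, and every cover of a positive element contains a positive element. Some definitions of formal topology require one.

Form $X^+$ by adding a new least element $*$ to $S$ and setting
$$a\lhd^+U\iff U\text{ is inhabited, and } (a=*\text{ or } a\lhd U\cap S).$$
This is a formal topology. For convergence, note that $*\in U{\downarrow}V$ whenever $U$ and $V$ are inhabited. The whole base is a positivity predicate. A morphism $f$ extends to a morphism $f^+$ by $a\mapsto f^*a\cup\{*\}$ and $*\mapsto\{*\}$.

**Lemma 2.3.** *If $X^+$ and $Y^+$ have a weak product among formal topologies with a positivity predicate, then $X$ and $Y$ have a product.*

*Proof.* Repeat the proof that 2 implies 3, now with
$$\overline W=\{(a,b)\in S\times T:[a,b]\le[W]\vee p^*(*)\vee q^*(*)\}.$$
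This is bisaturated because $a\lhd A$ implies $a\lhd^+A\cup\{*\}$. For a bisaturated $I\supseteq W$, use the test object $Z_I^+$ with the morphisms $f^+,g^+$. For $(a,b)\in\overline W$ we get $(a,b)\lhd_I^+W\cup\{*\}$. Hence $(a,b)\lhd_IW$, and $(a,b)\in I$. ∎

## 3. A countable subspace of Cantor space

### Facts about $\Sigma^1_2$

All pointclasses are lightface. We use the following classical facts [16, §§3H, 4B, 4E].

- **Closure.** $\Sigma^1_2$ contains $\Sigma^1_1$ and $\Pi^1_1$. It is closed under $\wedge$, $\vee$, number quantifiers and existential set quantifiers. It has universal relations satisfying the s-m-n theorem.
- **Uniformization** (Novikov–Kondô–Addison). Every $\Sigma^1_2$ relation contains the graph of a function which has the same domain and whose graph is $\Sigma^1_2$.
- **Norms.** Every $\Sigma^1_2$ set $O\subseteq\omega$ has a well-ordering $\preceq$ whose initial segments $\{m:m\preceq n\}$, for $n\in O$, are defined by a single $\Sigma^1_2$ formula in $m,n$ and also by a single $\Pi^1_2$ formula. (Take a $\Sigma^1_2$-norm and break ties numerically.)

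Let $\mathcal M$ be the $\omega$-model consisting of the $\Delta^1_2$ subsets of $\omega$. By uniformization, every nonempty $\Sigma^1_2$ class of sets has a $\Delta^1_2$ member. It follows that $\Sigma^1_1$ formulas, and then $\Sigma^1_2$ formulas, with parameters in $\mathcal M$ are absolute for $\mathcal M$.

Uniformize in $v\in\{0,1\}$ a universal $\Sigma^1_2$ relation $G(n,i,v)$, numbered so that $G(0,i,v)$ is always false. This gives a partial function $\Phi(n,i)$ with $\Sigma^1_2$ graph. Put
$$O=\{n:\forall i\ \Phi(n,i)\text{ is defined}\},\qquad D_n=\{i:\Phi(n,i)=1\}\quad(n\in O).$$
Then $O$ is $\Sigma^1_2$, $0\notin O$, and $\mathcal M=\{D_n:n\in O\}$. Fix a well-ordering $\preceq$ of $O$ as above.

Let $E\subseteq\omega$ be arbitrary. Call a family $(A_p)_{p\in E}$ of subsets of $\omega$ *uniform* if there are two $\Sigma^1_2$ formulas in $p,i$ that express $i\in A_p$ and $i\notin A_p$ whenever $p\in E$. For example, $(D_n)_{n\in O}$ is uniform. We need two properties.

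**(U1)** If $(A_p)$ is uniform, there is a total recursive $s$ with $s(p)\in O$ and $D_{s(p)}=A_p$ for all $p\in E$. This is the s-m-n theorem.

**(U2)** Let $(A_p)$ be uniform. Suppose that $B_p$ and its complement are defined from $p,A_p$ by fixed $\Sigma^1_2$ formulas. Then $(B_p)$ is uniform, because "$Z=A_p$" is $\Sigma^1_2$ for $p\in E$. In particular, this applies if $B_p$ is the unique solution of a fixed $\Sigma^1_2$ condition in $p,A_p$.

**Lemma 3.1.** $O\notin\mathcal M$.

*Proof.* Otherwise $\{n\in O:n\notin D_n\}$ would be $\Delta^1_2$. But it differs from every $D_n$. ∎

### The construction

Give $\omega+1$ the order topology, and let
$$\mathcal C=(\omega+1)^\omega,\qquad \mathcal N=\omega^\omega\subseteq\mathcal C .$$
The space $\mathcal C$ is homeomorphic to Cantor space. Its Boolean algebra $S$ of clopen sets is generated by the sets
$$c_{ij}=\{x:x(i)=j\}\qquad(i,j<\omega).$$
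Identify $S$ with $\omega$ so that the Boolean operations are primitive recursive. For $s\in T=\omega^{<\omega}$, let $[s]\in S$ be the set of points extending $s$. Write $[k]$ for $c_{0k}$. For $n\in O$, let $K_n$ be the closed set $\mathcal C\setminus\bigcup D_n$.

By recursion along $\prec$ we define, for each $n\in O$, a number $b_n$, a point $y_n\in\mathcal N$, and possibly a point $x_n\in\mathcal C\setminus\mathcal N$. At stage $n$ put
$$F_n=\{x\in\mathcal C: x(m)=b_m\text{ for all }m\prec n\},\qquad L_n=K_n\cap F_n .$$
The set $L_n$ is compact.

- **Case 1: $L_n\not\subseteq\mathcal N$.** Take the least $i$ such that some $x\in L_n$ has $x(i)=\omega$. Let $x_n$ be the lexicographically least such $x$. Let $b_n$ be the least natural number different from $x_n(n)$.
- **Case 2: $L_n\subseteq\mathcal N$.** Then $\{x(n):x\in L_n\}$ is a compact subset of $\omega$, so it is finite. Let $b_n$ be the least natural number outside it. Leave $x_n$ undefined.

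In both cases define $y_n$ by
$$y_n(0)=n,\qquad y_n(m)=b_m\ \text{ for } m\prec n,\qquad y_n(m)=0\ \text{ otherwise}.$$
There is no conflict, since $0\notin O$.

Let $\mathcal X$ be the set of all the points $x_n$ and $y_n$. The construction ensures:

$$\text{every point added after stage } n \text{ lies in } F_n \text{ and has } n\text{-th coordinate } b_n. \tag{1}$$

Call a formula *$\Delta^1_2$ over $\mathcal M$* if both it and its negation are equivalent in $\mathcal M$ to $\Sigma^1_2$ formulas.

**Lemma 3.2.** *There is a formula $\mathrm{cov}(a,Z)$, $\Delta^1_2$ over $\mathcal M$, such that for all $a\in S$ and $Z\in\mathcal M$,*
$$\mathcal M\models\mathrm{cov}(a,Z)\iff a\cap\mathcal X\subseteq\bigcup Z .$$

*Proof.* We first show that if $K_n$ meets $\mathcal X$, then it contains a point added at some stage $m\preceq n$. Suppose $K_n$ contains a point added after stage $n$. By (1), that point lies in $L_n$ and has $n$-th coordinate $b_n$. This is impossible in Case 2. So Case 1 holds at stage $n$, and $x_n\in K_n$.

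For $n\in O$, let $Q_n$ code the restriction of $\preceq$ to $\{m:m\preceq n\}$ together with $(D_m)_{m\preceq n}$. The family $(Q_n)_{n\in O}$ is uniform by the choice of $\preceq$.

Each step of the construction is arithmetical in these data and the earlier steps. Indeed, $L_m$ and the sets $\{x:x(i)=j\}$ for $j\le\omega$ are explicit intersections of clopen sets. By compactness, such an intersection is nonempty exactly when all its finite subintersections are. So the case distinction, the successive coordinates of $x_m$, and $b_m$ are all arithmetical.

The record of all stages $m\preceq n$ is therefore the unique solution of a fixed arithmetical condition in $Q_n$. By (U2), these records form a uniform family. By the first paragraph, both of the following sets are then $\Sigma^1_2$:
$$O_0=\{n\in O:K_n\cap\mathcal X=\emptyset\},\qquad O_1=\{n\in O:K_n\cap\mathcal X\ne\emptyset\}.$$

Let $\mathrm{cov}(a,Z)$ be the $\Sigma^1_2$ formula
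$$\exists n\in O_0\ \big(D_n=Z\cup\{\mathcal C\setminus a\}\big).$$
For $Z\in\mathcal M$ it has the required meaning, and its negation is equivalent to the same formula with $O_1$ in place of $O_0$. Absoluteness completes the proof. ∎

### Two missing least sets

Let $W=\{(a,s)\in S\times T:a\cap[s]=\emptyset\}$. Consider these conditions on a set $I\subseteq S\times T$:

- **(I1)** $W\subseteq I$.
- **(I2)** If $a\cap\mathcal X\subseteq\bigcup\{a':(a',s)\in I\}$, then $(a,s)\in I$.
- **(I3)** $(a,s)\in I$ if and only if $(a,s^\frown j)\in I$ for all $j$.

Consider also these conditions on a set $J\subseteq S$:

- **(J1)** If $a\cap\mathcal X\subseteq\bigcup J$, then $a\in J$.
- **(J2)** For each $i$: if $a\cap c_{ij}\in J$ for all $j$, then $a\in J$.

**Lemma 3.3.** *Among the sets in $\mathcal M$, there is no least $I$ satisfying (I1)–(I3), and no least $J$ satisfying (J1) and (J2).*

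*Proof.* Write $\varepsilon$ for the empty sequence.

*Suppose $k\in O$.* Put
$$I_k=\{(a,s):y_k\notin a\cap[s]\},\qquad J_k=\{a:y_k\notin a\}.$$
These sets satisfy the respective conditions because $y_k\in\mathcal X\cap\mathcal N$. They lie in $\mathcal M$, because $y_k$ is $\Delta^1_2$ by the proof of Lemma 3.2. Moreover, $([k],\varepsilon)\notin I_k$ and $[k]\notin J_k$.

*Suppose $k\notin O$.* Then every point of $\mathcal X\cap[k]$ has the form $x_m$. Let $I$ satisfy (I1)–(I3). We show by induction along $\prec$ that every $x_m\in[k]$ belongs to some $a$ with $(a,\varepsilon)\in I$.

Take
$$a=[k]\cap\{x:x(m)\ne b_m\}.$$
Then $x_m\in a$. By (1), any other point of $a\cap\mathcal X$ is some $x_l\in[k]$ with $l\prec m$. Choose $i$ with $x_m(i)=\omega$, and let $s\in T$ have length $i+1$.

- The point $x_m$ belongs to $\mathcal C\setminus[s]$, and $(\mathcal C\setminus[s],s)\in I$ by (I1).
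- Each earlier point $x_l\in[k]$ belongs to some $a'$ with $(a',\varepsilon)\in I$, by the induction hypothesis. Then $(a',s)\in I$ by (I3).

So $(a,s)\in I$ by (I2). This holds for every $s$ of length $i+1$, so (I3) gives $(a,\varepsilon)\in I$. The induction is complete, and (I2) now yields $([k],\varepsilon)\in I$.

Next let $J$ satisfy (J1) and (J2). We show in the same way that every $x_m\in[k]$ belongs to $\bigcup J$. Take $a$ and $i$ as above. For each $j$, the set $a\cap c_{ij}$ omits $x_m$, so it belongs to $J$ by the induction hypothesis and (J1). Hence $a\in J$ by (J2). It follows from (J1) that $[k]\in J$.

*Conclusion.* If $I$ or $J$ were least in $\mathcal M$, we would have
$$O=\{k:([k],\varepsilon)\notin I\}\qquad\text{or}\qquad O=\{k:[k]\notin J\}.$$
Either contradicts Lemma 3.1. ∎

## 4. The constructive counterexample

Formulate second-order arithmetic with the primitives $\bot,\wedge,\to,\forall$. Its atoms are equations between primitive recursive terms and formulas $t\in Z$.

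For a formula $\varphi$, define a constructive statement $\varphi^\circ$ by replacing each atom $t\in Z$ with $\neg\neg(t\in Z)$ and letting set variables range over subsets of $\mathbb N$. By induction, $\varphi^\circ$ is *stable*, meaning that $\neg\neg\varphi^\circ\to\varphi^\circ$. Also by induction, $\varphi^\circ(Z)$ is equivalent to $\varphi^\circ(\neg\neg Z)$.

Let **(H)** consist of the following two schemes.

- **(H1)** $\varphi^\circ$ holds for every sentence $\varphi$ true in $\mathcal M$.
- **(H2)** If $\varphi(i,Z)$ is $\Delta^1_2$ over $\mathcal M$, there is an operation sending each subset $Z\subseteq\mathbb N$ to a subset $A_Z\subseteq\mathbb N$ such that $\forall i\,(i\in A_Z\leftrightarrow\varphi^\circ(i,Z))$.

**Proposition 4.1.** *(H) implies statements 1–4 of Theorem A.*

*Proof.* **The space $X$.** Order $S$ by inclusion and define
$$a\lhd U\iff\mathrm{cov}^\circ(a,U).$$
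By (H2) and Lemma 3.2, $\mathcal AU$ is a subset. The universal closures of the following formulas are true in $\mathcal M$:

$$
\begin{gathered}
a\subseteq u\wedge u\in Z\to\mathrm{cov}(a,Z),\\
\mathrm{cov}(a,Z)\wedge\forall u\,(u\in Z\to\mathrm{cov}(u,Z'))\to\mathrm{cov}(a,Z'),\\
\mathrm{cov}(a,Z)\wedge\mathrm{cov}(a,Z')\wedge Z{\downarrow}Z'\subseteq Z''\to\mathrm{cov}(a,Z'').
\end{gathered}
$$

Here $Z{\downarrow}Z'\subseteq Z''$ abbreviates
$$\forall u,v,w\,(u\in Z\wedge v\in Z'\wedge w\subseteq u\wedge w\subseteq v\to w\in Z'').$$
By (H1) and the stability of $\lhd$, the translations of these sentences give the three cover rules. So $X=(S,\subseteq,\lhd)$ is a formal topology.

In the same way, every saturated subset of $X$ is an ideal of $S$. The ideals of $S$ form the frame of formal Cantor space, so $X$ is a subspace of it. Every saturated subset of $X$ is stable.

**Baire space.** Order $T$ by letting $s\le t$ when $s$ extends $t$. The saturated subsets of the inductively generated formal Baire space are exactly the subsets $R\subseteq T$ with
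$$\forall s\,\big(s\in R\leftrightarrow\forall j\ s^\frown j\in R\big).\tag{2}$$

Under (H) there is also a stable Baire cover, which needs no inductive definition. Let $\mathrm{bar}(s,Z)$ be the $\Pi^1_1$ formula saying that $s$ belongs to every $R\supseteq Z$ satisfying (2). Classically, it says that every point of $\mathcal N$ extending $s$ has an initial segment in $Z$. It is absolute for $\mathcal M$. So $\mathrm{bar}^\circ$ defines a formal topology, by the argument used for $X$.

Let $B$ be either of these spaces. In both cases, a stable subset of $T$ is saturated exactly when it satisfies (2). We use nothing else about $B$.

**Statement 1.** Let $\beta(I)$ express (I1)–(I3), with (I2) written as
$$\forall a,s,Z\ \big(\forall u\,(u\in Z\to(u,s)\in I)\wedge\mathrm{cov}(a,Z)\to(a,s)\in I\big).$$
A subset that is bisaturated for $X$ and $B$ is stable, since its sections in $S$ are. So $I$ is bisaturated and contains $W$ if and only if $I$ is stable and $\beta^\circ(I)$ holds.

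Suppose $X$ and $B$ have a weak product. By Proposition 2.2 there is a least such $I$. If $I'$ is any subset with $\beta^\circ(I')$, then $\neg\neg I'$ is stable and satisfies $\beta^\circ$. Hence $I\subseteq\neg\neg I'$. This contradicts the translation of the sentence
$$\forall I\,\neg\big(\beta(I)\wedge\forall I'\,(\beta(I')\to I\subseteq I')\big),$$
which is true in $\mathcal M$ by Lemma 3.3.

**Statement 2** follows from statement 1 and Lemma 2.3.

For the last two statements, call $J\subseteq S$ *good* if it is saturated in $X$ and satisfies (J2). The argument for statement 1, applied to the second half of Lemma 3.3, shows:

$$\text{there is no least good subset.}\tag{3}$$

**Statement 3.** Let $\mathbb S^{\mathbb N}$ be the following formal topology. Its base is the set of finite lists of numbers, with $l\le l'$ when every entry of $l'$ occurs in $l$. Its cover is given by $\mathcal AU={\downarrow}U$. Its frame is free on $\mathbb N$, so a morphism $Z\to\mathbb S^{\mathbb N}$ is just a sequence in $\mathrm{Sat}(Z)$.

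Put $G_i=\{c_{ij}:j\in\mathbb N\}$. Let $f,g:X\to\mathbb S^{\mathbb N}$ correspond to the sequence $(\mathcal AG_i)_i$ and to the constant sequence $S$.

Suppose $e:E\to X$ is a weak equalizer of $f$ and $g$. Put $J_*=\{a:e^*a\lhd\emptyset\}$. This subset is saturated. It satisfies (J2), because $fe=ge$ gives $e^*a=\bigvee_je^*(a\cap c_{ij})$. So it is good.

Let $J$ be any good subset. By Lemma 2.1, $m^*a=\{a\}$ defines a morphism $m:Z_J\to X$. By (J2) we have $G_i^{\,J}=J$, and so $(G_i^{\,J})^J=S$. Hence $fm=gm$, and $m$ factors through $e$. Thus $a\in J_*$ implies $a\lhd_J\emptyset$, that is, $a\in J$. So $J_*$ is the least good subset, contradicting (3).

**Statement 4.** On the frame of ideals of $S$, consider the nucleus $\mathcal A$ and the open nuclei
$$o_i(U)=\{a:\forall j\ a\cap c_{ij}\in U\}\qquad(i\in\mathbb N).$$
Their common fixed points are the good subsets. If these nuclei had a join $\nu$, then $\nu(0)$ would be good.

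If a nucleus fixes $J$, it fixes every $U\to J$. So for good $J$, the nucleus $(-\to J)\to J$ is an upper bound of the family. It sends $0$ to $J$, and hence $\nu(0)\subseteq J$. This again contradicts (3). ∎

## 5. Models of (H)

### 5.1 Martin-Löf type theory

We use the standard model of extensional type theory in partial equivalence relations (PERs) on $\omega$ [4, 12]. Contexts are PERs. A type over a context is an arbitrary family of PERs indexed by its equivalence classes. A term is a section tracked by a partial recursive function. Realizability universes coded by numbers are familiar from [4, 11, 15]; we change which PERs receive codes.

Regard PERs as subsets of $\omega$ by pairing. Code a family $B$ over $A$ by the join of $A$ with
$$\{(x,u,v):(x,x)\in A,\ (u,v)\in B_x\}.$$
We need only the complexity of the type formers.

- $\Pi(A,B)$ relates $e$ and $e'$ when $e\cdot x$ and $e'\cdot x'$ are defined and $B_x$-related for all $(x,x')\in A$. This is arithmetical in the data.
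- Dependent sums and binary sums are arithmetical in the data. The finite types and $\mathbb N$ are recursive.
- $\mathrm{Id}_A(x,y)$ is $\mathbf 1=\{(0,0)\}$ if $(x,y)\in A$, and is empty otherwise.
- $\mathrm W(A,B)$ is the least relation $R$ that relates $\langle x,e\rangle$ and $\langle x',e'\rangle$ whenever $(x,x')\in A$ and $(e\cdot u,e'\cdot u')\in R$ for all $(u,u')\in B_x$. This is $\Pi^1_1$ in the data.

Define a PER
$$U_0=\{(n,m)\in O^2:D_n=D_m\text{ and }D_n\text{ is a PER}\},$$
and decode the class of $n$ as $D_n$.

**Lemma 5.1.** *$U_0$ is a universe closed under all these type formers and under the next-universe operator.*

*Proof.* Let $n$ range over codes in $U_0$, and let $e$ range over trackers of maps $D_n\to U_0$. The codes of the corresponding families $(D_{e\cdot x})_x$ form a uniform family indexed by the pairs $(n,e)$. By (U2), so do their $\Pi$-, $\Sigma$- and W-types. By (U1), codes for these types can be computed from $(n,e)$. The resulting PER depends only on the given family of PERs, so each operation respects equality in $U_0$. The other type formers are handled in the same way.

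The next-universe operator must send a family $(A,B)$ in $U_0$ to a universe that belongs to $U_0$, decodes into $U_0$, and has codes for $A$ and every $B_x$.

Let $z$ code any family $(A,B)$ of PERs. Relativising the construction of $U_0$ to $z$ gives a universe with codes for $A$ and every $B_x$. The programs that compute these codes, and those for the type formers, come from the s-m-n theorem and do not depend on $z$. Consider the condition:

> $E$ is a PER, $H$ is a family of PERs over $E$, and these fixed programs make $(E,H)$ a universe containing the family coded by $z$.

This condition is $\Sigma^1_2$ in $z,E,H$, and we have just seen that it has a solution for every such $z$. Uniformize it. The selected $(E,H)$ depends only on the family. By (U2), it is uniform in $(n,e)$ for families in $U_0$. By (U1), we can compute from $(n,e)$ a code for $E$ and a tracker for $H:E\to U_0$. ∎

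For the higher universes, put $z_0=\emptyset$, $z_{i+1}=z_i\oplus U_i$ and $z_\omega=\bigoplus_iz_i$. For $\alpha\le\omega$, define $U_\alpha$ by relativising the construction to $z_\alpha$. Each universe belongs to all later ones, and the lifting maps are tracked by the relativisation of (U1). This gives a model of theory (b).

**Lemma 5.2.** *This model satisfies (H).*

*Proof.* For a subset $Z:\mathbb N\to U_0$ in the model, put
$$|Z|=\{i:Z(i)\text{ is a nonempty PER}\}.$$
The sets $|Z|$, indexed by trackers of $Z$, form a uniform family. Conversely, for $A\in\mathcal M$ let $\widehat A(i)$ be $\mathbf 1$ if $i\in A$ and empty otherwise. By (U1), $\widehat A$ has a tracker computable from an index of $A$. Clearly $|\widehat A|=A$.

We claim that for each formula $\varphi$ there is a number $c_\varphi$ such that, for all arguments:

$$
\begin{aligned}
\mathcal M\models\varphi(\vec n,|\vec Z|)&\ \Longrightarrow\ c_\varphi\text{ realizes }\varphi^\circ(\vec n,\vec Z),\\
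\mathcal M\not\models\varphi(\vec n,|\vec Z|)&\ \Longrightarrow\ \varphi^\circ(\vec n,\vec Z)\text{ is empty}.
\end{aligned}\tag{4}
$$

We argue by induction on $\varphi$.

- The claim is clear for equations and for $\bot$.
- For $t\in Z$, the PER $\neg\neg A$ is $\omega^2$ if $A$ is nonempty, and is empty otherwise.
- For a conjunction, pair the two numbers.
- For $\varphi\to\psi$ and for $\forall\xi\,\psi$, take an index of the constant function with value $c_\psi$. For a set quantifier, we use that $Z\mapsto|Z|$ maps onto $\mathcal M$.

This proves (4), and with it (H1).

Now let $\varphi(i,Z)$ be $\Delta^1_2$ over $\mathcal M$. By absoluteness and (U2), the sets
$$A(Z)=\{i:\mathcal M\models\varphi(i,|Z|)\},$$
indexed by trackers of $Z$, form a uniform family. So $Z\mapsto\widehat{A(Z)}$ is a tracked operation. By (4), constant functions realize the equivalence of $\widehat{A(Z)}(i)$ with $\varphi^\circ(i,Z)$. This proves (H2). ∎

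### 5.2 Constructive set theory

Aczel [1] interprets set theory in the type $V_0=\mathrm W_{A:U_0}A$. His interpretation validates CZF and RDC, and it validates REA when $U_0$ is closed under W-types. When every family in $U_0$ lies in a universe belonging to $U_0$, it also validates that every set belongs to an inaccessible set [20]. By Lemma 5.1, we obtain a model of theory (a).

Let $\bar n\in V_0$ be the $n$-th von Neumann numeral. Quantification over the set $\omega$ is interpreted as quantification over $\mathbb N$. Subsets correspond as follows.

- An element $\alpha:V_0$ gives the small predicate $n\mapsto[\![\bar n\in\alpha]\!]$.
- A predicate $Z:\mathbb N\to U_0$ gives the set $\sup_{(n,p):\Sigma_nZ(n)}\bar n$.

On subsets of $\omega$, these constructions are inverse up to extensional equality. By induction on $\varphi$, the interpretation of the set-theoretic $\varphi^\circ$ is therefore equivalent to the type-theoretic $\varphi^\circ$. So (H) holds by Lemma 5.2.

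The cover of $X$ is defined by the parameter-free formula $\mathrm{cov}^\circ$. The proof of Proposition 4.1 refutes every candidate product, including those defined with parameters.

### 5.3 Univalent type theory

The cubical set model of theory (c) [5, 6] can be built in constructive set theory with a hierarchy of universes $u_0\in u_1\in\cdots$ in the sense of Aczel [2]; see [7]. Following [2], we interpret that set theory in $\mathrm W_{A:U_\omega}A$, with $u_i$ the image of $\mathrm W_{A:U_i}A$. The argument of §5.2 shows that it satisfies (H), where "subset" now means "subset belonging to $u_0$".

Work in this set theory and build the cubical model, with first universe $\mathcal U_0$ made from $u_0$. Write $\Delta A$ for the constant cubical set on a set $A$. We use the following standard facts, collected in [22, §2].

- $\Delta$ preserves limits, colimits and dependent products. In particular, the type of natural numbers is $\Delta\omega$.
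- Every map between constant cubical sets is a fibration.
- Every vertex inclusion into a representable cube has the left lifting property against fibrations.

The following argument adapts Swan's classifier for stable propositions [22].

Let $\Omega$ be the set of stable subsets of $\{0\}$ that belong to $u_0$. Let $\mathrm{hProp}$ be the type of h-propositions in $\mathcal U_0$. Sending a truth value to the corresponding constant proposition gives a map $e:\Delta\Omega\to\mathrm{hProp}$.

Conversely, an $n$-cube of $\mathrm{hProp}$ gives a $u_0$-small fibration $A$ over the representable $n$-cube. Let $r(A)\in\Omega$ be the truth value of "$\neg\neg$($A$ has an element over the identity)". If $A$ has an element anywhere, then it has one over a vertex. By the lifting property it then has a section. So $r$ is invariant under restriction, and defines a map $r:\mathrm{hProp}\to\Delta\Omega$.

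We have $r\circ e=\mathrm{id}$. In the model there are evident maps $A\to e(r(A))$ and $e(r(A))\to\neg\neg A$. The proposition $e(r(A))$ is stable, because $\Delta$ preserves negation. Hence
$$\neg\neg A\leftrightarrow e(r(A)).\tag{5}$$

A subset $Z:\mathbb N\to\mathrm{hProp}$ gives an element $r\circ Z$ of $(\Delta\Omega)^{\mathbb N}\cong\Delta(\Omega^\omega)$. The set $\Omega^\omega$ is in bijection with the set of stable subsets of $\omega$ belonging to $u_0$.

We claim that $\varphi^\circ(\vec n,\vec Z)$ in the cubical model is equivalent to the image under $\Delta$ of the set-theoretic predicate $\varphi^\circ$, evaluated at $(\vec n,r\circ\vec Z)$. The proof is by induction on $\varphi$.

- For membership atoms, this is (5).
- Equations, connectives and number quantifiers are preserved by $\Delta$.
- For set quantifiers, we also use that $Z\mapsto r\circ Z$ has the section $p\mapsto e\circ p$.

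So (H1) holds in the cubical model. For (H2), the set-theoretic instance supplies a function $F:\Omega^\omega\to\Omega^\omega$, and the required operation is
$$Z\mapsto e\circ(\Delta F)(r\circ Z).$$

Each of the three theories therefore has a model of (H). By Proposition 4.1, this proves Theorem A. ∎

## 6. Remarks

**Tarski's theorem.** The good subsets are the fixed points of the monotone operator
$$J\mapsto\mathcal A\big(J\cup\{a:\exists i\,\forall j\ a\cap c_{ij}\in J\}\big).$$
By (3), Tarski's least fixed point theorem fails in our models for the lattice of subsets of $\mathbb N$. De Jong and Escardó [10] raised the question of its predicative validity in univalent foundations. Over CZF, the strength of such principles was already studied by Rathjen [19].

**Scope.** Our universes have, as usual, no elimination rule allowing recursion over their codes. The space $X$ is a formal topology in the models; we do not claim that the theories prove it to be one. We also do not determine the proof-theoretic strength of the assertion that all binary products exist.

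## References

1. P. Aczel, The type theoretic interpretation of constructive set theory, *Logic Colloquium '77* (1978); and its sequels, Choice principles, *The L. E. J. Brouwer Centenary Symposium* (1982), and Inductive definitions, *Logic, Methodology and Philosophy of Science VII* (1986).
2. P. Aczel, On relating type theories and set theories, *TYPES '98*, LNCS 1657 (1999).
3. P. Aczel, Aspects of general topology in constructive set theory, *Ann. Pure Appl. Logic* 137 (2006).
4. M. Beeson, Recursive models for constructive set theories, *Ann. Math. Logic* 23 (1982).
5. C. Cohen, T. Coquand, S. Huber, A. Mörtberg, Cubical type theory: a constructive interpretation of the univalence axiom, *TYPES 2015*, LIPIcs 69 (2018).
6. T. Coquand, S. Huber, A. Mörtberg, On higher inductive types in cubical type theory, *LICS 2018*.
7. T. Coquand, F. Ruch, C. Sattler, Constructive sheaf models of type theory, arXiv:1912.10407.
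8. T. Coquand, G. Sambin, J. Smith, S. Valentini, Inductively generated formal topologies, *Ann. Pure Appl. Logic* 124 (2003), 71–106.
9. G. Curi, On some peculiar aspects of the constructive theory of point-free spaces, arXiv:0907.4134.
10. T. de Jong, M. H. Escardó, Predicative aspects of order theory in univalent foundations, arXiv:2102.08812.
11. E. Griffor, M. Rathjen, The strength of some Martin-Löf type theories, *Arch. Math. Logic* 33 (1994).
12. M. Hofmann, Syntax and semantics of dependent types, in *Semantics and Logics of Computation*, Cambridge University Press, 1997.
13. P. T. Johnstone, *Stone Spaces*, Cambridge University Press, 1982.
14. T. Kawai, Predicative theories of continuous lattices, *Log. Methods Comput. Sci.* 17(2:22) (2021).
15. M. E. Maietti, S. Maschio, M. Rathjen, A realizability semantics for inductive formal topologies, Church's Thesis and Axiom of Choice, *Log. Methods Comput. Sci.* 17(2:21) (2021).
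16. Y. N. Moschovakis, *Descriptive Set Theory*, 2nd ed., American Mathematical Society, 2009.
17. S. Negri, Continuous lattices in formal topology, *TYPES '96*, LNCS 1512 (1998).
18. E. Palmgren, On universes in type theory, in *Twenty-Five Years of Constructive Type Theory*, Oxford University Press, 1998.
19. M. Rathjen, Generalized inductive definitions in constructive set theory, in *From Sets and Types to Topology and Analysis*, Oxford University Press, 2005.
20. M. Rathjen, E. Griffor, E. Palmgren, Inaccessibility in constructive set theory and type theory, *Ann. Pure Appl. Logic* 94 (1998).
21. G. Sambin, Intuitionistic formal spaces: a first communication, in *Mathematical Logic and its Applications*, Plenum, 1987.
22. A. W. Swan, Double negation stable h-propositions in cubical sets, *Log. Methods Comput. Sci.* 22(4:22) (2026); arXiv:2209.15035.
23. A. Tosun, *Constructive and Predicative Locale Theory in Univalent Foundations*, PhD thesis, University of Birmingham, 2025; arXiv:2603.01308.
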